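\documentclass[12pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\UUU}{\mathcal{U}}
\newcommand{\VVV}{\mathcal{V}}
\newcommand{\WWW}{\mathcal{W}}
\newcommand{\Xdb}{X_\beta^d}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Bernoulli measures of maximal entropy]{Bernoulli measures of maximal entropy for power-free languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

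\begin{abstract}
The sequences on $d$ symbols with no repetition of exponent $\beta$ or more form a shift space without periodic points. Its measure of maximal entropy is known to be unique when $\beta>12$, and when $\beta>3$ and $d$ is large.

We prove uniqueness whenever $\beta\geq 2$ and the entropy is positive. This includes the ternary square-free and binary cube-free shifts. We also prove uniqueness in a range of exponents below $2$ that is asymptotically sharp for large alphabets. In all these cases the measure is Bernoulli, which answers a question of Climenhaga. For every power-free shift with positive entropy, we show that there are only finitely many ergodic measures of maximal entropy, each Bernoulli up to a period.
\end{abstract}

\maketitle

\section{Main results}

\subsection{Introduction}

For $d\geq 2$ and $\beta>1$, let $\Xdb\subset\{0,\dots,d-1\}^\ZZ$ consist of the sequences in which every repetition has exponent less than $\beta$. Writing $\beta^+$ in place of $\beta$ means that the exponent $\beta$ itself is also permitted; see \S\ref{sec:defs}. Climenhaga \cite{Cli25} proved that $\Xdb$ has a unique measure of maximal entropy (MME) when $\beta>12$. He asked whether this measure is Bernoulli, and whether positive entropy always implies uniqueness. We answer the first question, and we answer the second for all $\beta\geq 2$.

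\begin{theorem}\label{thm:main}
Suppose that one of the following holds:
\begin{enumerate}[label=\upshape(\alph*)]
\item $d=2$ and $\beta\geq(7/3)^+$;
\item $d\geq 3$ and $\beta\geq 2$;
\item $1<\beta<2$ and $\dfrac1{\beta-1}<\max\Big\{\dfrac{(\sqrt d-1)^2}{2},\ d-8d^{3/4}\Big\}$.
\end{enumerate}
Then $\Xdb$ has a unique MME. This measure is weak Bernoulli, and hence isomorphic to a Bernoulli shift.
\end{theorem}

The proof also gives a result with no restriction on the parameters.

\begin{theorem}\label{thm:finite}
If $\Xdb$ has positive topological entropy, then it has finitely many ergodic MMEs. Each is isomorphic to the product of a Bernoulli shift and a cyclic permutation of a finite set.
\end{theorem}

\begin{remark}
Cases (a) and (b) are exactly the parameters with $\beta\geq2$ and positive entropy \cite{Bra83,KS04}. Case (c) covers each $\beta\in(1,2)$ once $d$ is large. Since $\Xdb$ is empty when $1/(\beta-1)>d-1$ \cite{Dej72}, the bound in (c) is sharp to first order as $d\to\infty$.
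\end{remark}

\subsection{Main definitions}\label{sec:defs}

Let $A=\{0,\dots,d-1\}$, and let $\sigma$ be the left shift on $A^\ZZ$. We write $x_I$ for the restriction of $x$ to an interval $I\subset\ZZ$, with the abbreviations $x_{<i}$ and $x_{\geq i}$. The reversal of a finite or infinite word $w$ is $\tilde w$. A word $w$ \emph{has period $\ell$} if $w_i=w_{i+\ell}$ whenever both sides are defined.

The parameter $\beta$ is a real number greater than $1$, possibly carrying a $+$, which is ignored in arithmetic expressions. For $\ell\geq1$, put
\[
e_\ell=\lceil(\beta-1)\ell\rceil\ \text{ if there is no $+$},
\qquad
e_\ell=\lfloor(\beta-1)\ell\rfloor+1\ \text{ if there is a $+$}.
\]
A \emph{forbidden word of period $\ell$} is a word of length $\ell+e_\ell$ that has period $\ell$. A finite or infinite word is \emph{legal} if none of its subwords is forbidden, and $X=\Xdb$ is the set of legal elements of $A^\ZZ$. Note that $e_\ell\geq\ell$ if $\beta\geq2$, and $e_\ell\leq\ell$ if $\beta<2$.

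\subsection{Overview of paper}

In \S\ref{sec:entropy} we introduce a connection property for typical points, and we split Theorem \ref{thm:main} into two statements:
\begin{itemize}
\item Theorem \ref{thm:connect}, proved in \S\ref{sec:connect}, verifies this property in cases (a)--(c);
\item Theorem \ref{thm:general}, proved in \S\ref{sec:general} together with Theorem \ref{thm:finite}, deduces uniqueness and the Bernoulli property from it.
\end{itemize}
Earlier work is discussed in \S\ref{sec:earlier}, and the cases left open in \S\ref{sec:open}. No computer calculations are used.

\section{Background, definitions, and related questions}

\subsection{Entropy}\label{sec:entropy}

We refer to \cite{Wal82,Shi96} for entropy theory. For a collection $\BBB$ of words, let $\BBB_n$ be the set of its words of length $n$, and put $h(\BBB)=\limsup\frac1n\log\#\BBB_n$. Let $\WWW$ be the collection of finite legal words, and $h$ the topological entropy of $X$. A legal word need not occur in a point of $X$, but this does not affect the growth rate \cite{Shu08}:
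\begin{equation}\label{eqn:growth}
\#\WWW_n=e^{nh+o(n)}.
\end{equation}
We use \eqref{eqn:growth} without comment when counting words.

An MME on a shift space is an invariant probability measure whose entropy equals the topological entropy. MMEs exist, and almost every ergodic component of an MME is an MME. A product of $r$ MMEs on $X$ is an MME on $X^r$, viewed as a shift space over $A^r$. We write $[w]$ for the cylinder of $w$.

An invariant measure is \emph{weak Bernoulli}, or \emph{absolutely regular}, if the total variation distance between the law of $(x_{<0},x_{\geq n})$ and the product of its two marginals tends to $0$. Such a measure is isomorphic to a Bernoulli shift \cite{FO70}.

Given $x,y\in X$, let
\[
D(x,y)=\{|w| : w \text{ is a finite word and } x_{<0}\,w\,y_{\geq0}\text{ is legal}\}.
\]
Call a set of integers \emph{aperiodic} if it meets at least two residue classes modulo $p$ for every $p\geq2$. Our substitute for specification is the following property.
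\begin{enumerate}[label=\upshape(C)]
\item\label{C} For any ergodic MMEs $\mu$ and $\nu$, possibly equal, the set $D(x,y)$ is aperiodic with positive $(\mu\times\nu)$-probability.
\end{enumerate}

\begin{theorem}\label{thm:connect}
For the parameters in Theorem \ref{thm:main}, the shift $\Xdb$ has positive entropy and satisfies \ref{C}.
\end{theorem}

\begin{theorem}\label{thm:general}
If $\Xdb$ has positive entropy and satisfies \ref{C}, then it has a unique MME, and this measure is weak Bernoulli.
\end{theorem}

\subsection{Earlier work on power-free languages}\label{sec:earlier}

\subsubsection{Uniqueness of the MME}
The closest results are those of Climenhaga and Pavlov. The proof for $\beta>12$ in \cite{Cli25} adapts the non-uniform specification method of \cite{CT12}, gluing words that have no fourth power at either end. Pavlov's theorem on shifts with few forbidden words \cite[Theorem 7.2]{Pav22} gives uniqueness and the K property when $\beta>3$ and $d$ is large, as explained in \cite{Cli25}. Both approaches use a uniform bound $Ce^{nh}$ on the number of words. Bui and Rosenfeld \cite{BR25} proved such bounds for more parameters, including square-free words on at least five letters. We neither need nor prove a bound of this kind.

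Our argument in \S\ref{sec:general} modifies typical points at a sparse set of places so as to produce too many words. This principle goes back to Lanford and Ruelle \cite{LR69}; see also \cite{BS94,GP19}. Here it is applied to several points at once, which exchange their futures. The relation between measures in \S\ref{sec:unique} is modeled on the homoclinic relation of smooth dynamics, as used in \cite{BCS22}.

\subsubsection{Transition words}
Property \ref{C} is related to the problem of joining a right-extendable legal word to a left-extendable one. Petrova and Shur \cite{PS18} solved this for cube-free words, passing through the Thue--Morse word in the binary case. Rukavicka \cite{Ruk20} solved it for $d\geq3$ and $\beta\geq2$, except for ternary square-free words, by passing through a word that omits one letter.

We use both ideas. In particular, the construction in \S\ref{sec:spare} and the maximization in Lemma \ref{lem:attract} adapt arguments from \cite{Ruk20}. Those papers concern finite words, whereas we must join infinite ones and control the length of the transition modulo $p$. Ternary square-free words and small binary exponents also require other constructions. For $\beta<2$ we use a variant of Rosenfeld's counting method \cite{Ros20,BR25}.

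\subsection{Related questions}\label{sec:open}

Uniqueness remains open for the parameters with $\beta<2$ that lie outside case (c). These include all such parameters with $d\leq5$ and positive entropy. By Theorem \ref{thm:general}, a positive answer to the following would settle them.

\begin{question}
Does every power-free shift with positive entropy satisfy \ref{C}?
\end{question}

We also leave open the question from \cite{Cli25} of whether the MME has full support.

\section{Connection properties for power-free shifts}\label{sec:connect}

In this section we prove Theorem \ref{thm:connect}. After a lemma that is used throughout the paper, we treat $\beta\geq2$ in \S\S\ref{sec:bridges}--\ref{sec:construct} and $\beta<2$ in \S\ref{sec:small}.

\subsection{Rare words}

The following is a covering argument of a familiar type; compare \cite[Chapter I]{Shi96}. We will need the fact that $N$ is independent of both the collection and the measure.

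\begin{lemma}\label{lem:rare}
Let $Y$ be a shift space with entropy $H$, and let $\gamma,\delta>0$. The following holds for all large $N$. If $\#\BBB_n\leq e^{(H-\gamma)n}$ for all $n\geq N$, then every MME on $Y$ gives measure at most $\delta$ to
\[
\{y : y_I\in\BBB\text{ for some interval $I\ni0$ with }|I|\geq N\}.
\]
In particular, if $h(\BBB)<H$, then for every MME and almost every $y$, only finitely many intervals $I\ni 0$ have $y_I\in\BBB$.
\end{lemma}

\begin{proof}
Put $\eta=\gamma\delta/8$. Let $Q<\infty$ be the sum of $e^{-(H+\eta)|u|}$ over all words $u$ occurring in $Y$, including the empty word. Take $N$ so large that $Q\sum_{n\geq N}e^{-\gamma n/2}\leq\frac12$.

Suppose the conclusion fails. Then it fails for an ergodic MME, and it still fails if we impose a suitable upper bound on $|I|$. By the ergodic theorem, for almost every $y$ and all large $n$, at least $\delta n$ points are covered by intervals $I\subset[0,n)$ with $|I|\geq N$ and $y_I\in\BBB$. A minimal subcover splits into two families of disjoint intervals. Hence
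\begin{equation}\label{eqn:factor}
y_{[0,n)}=u_0b_1u_1\cdots b_ju_j,\qquad b_i\in\BBB,\quad |b_i|\geq N,\quad \sum|b_i|\geq\delta n/2.
\end{equation}
Give $u_i$ the weight $e^{-(H+\eta)|u_i|}$ and $b_i$ the weight $e^{-(H-\gamma/2)|b_i|}$, and multiply these weights. The total weight of all lists $(u_0,b_1,\dots,u_j)$ is at most $\sum_jQ2^{-j}=2Q$. Each list in \eqref{eqn:factor} has weight at least $e^{-(H+\eta)n+\gamma\delta n/4}=e^{-(H-\eta)n}$. So at most $2Qe^{(H-\eta)n}$ words have the form \eqref{eqn:factor}, contradicting the Shannon--McMillan--Breiman theorem.
\end{proof}

\subsection{Attracting words and bridges}\label{sec:bridges}

In this subsection, $\beta\geq2$ and $h>0$.

\begin{definition}\label{def:attract}
A legal word $t=t_1t_2\cdots$ is \emph{attracting} if it has the following property. Let $z$ be a left-infinite word and $u$ a nonempty prefix of $t$. Suppose that $zu$ ends in a forbidden word of period $\ell$, but becomes legal when its last letter is deleted. Then deleting the last $\ell$ letters of $zu$ leaves a word that again ends in $u$.
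\end{definition}

\begin{remark}\label{rmk:attract}
The conclusion is automatic if $|u|\leq e_\ell$. Since $u$ is legal, it is always a proper suffix of the forbidden word. So in the remaining case $|u|>e_\ell$, the prefix of $t$ of length $|u|-\ell\geq e_\ell-\ell+1$ occurs again in $t$, shifted by $\ell$.
\end{remark}

\begin{lemma}\label{lem:attract}
If $t$ is attracting and $\mu$ is an ergodic MME, then $x_{<0}t$ is legal with positive $\mu$-probability.
\end{lemma}

\begin{proof}
Let $\BBB$ consist of the legal words of even length $2\ell$ whose second half either begins with $t_{[1,a]}$ or ends with the same $a$ letters as the first half, where $a=\lfloor\ell/2\rfloor$. In either case a block of $a$ letters is determined by the others, so $h(\BBB)\leq 3h/4$. By Lemma \ref{lem:rare} and ergodicity, there is $N$ such that for almost every $x$, infinitely many negative integers lie in no interval $I$ with $|I|\geq N$ and $x_I\in\BBB$.

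If the lemma fails, then by invariance there is such an $x$ for which $x_{<i}t$ is illegal for every $i$. Let $u(i)$ be the shortest prefix of $t$ such that $x_{<i}u(i)$ is illegal. This word ends in a forbidden word, of period $\ell=\ell(i)$ say. Deleting its last $\ell$ letters gives a legal word, which is $x_{<i-\ell}u(i)$ because $t$ is attracting. Thus
\[
|u(i-\ell)|>|u(i)|.
\]
Moreover $x_{[i-2\ell,i)}\in\BBB$. Indeed, if $|u(i)|\geq a$, then $x_{[i-\ell,i-\ell+a)}=t_{[1,a]}$. If $|u(i)|<a$, then the forbidden word, whose length is at least $2\ell$, covers $[i-\ell-a,i)$, and so $x_{[i-a,i)}=x_{[i-\ell-a,i-\ell)}$.

Put $i_0=0$ and $i_{j+1}=i_j-\ell(i_j)$. Then $|u(i_j)|\to\infty$, and so $\ell(i_j)\to\infty$ by Remark \ref{rmk:attract}. The intervals $[i_j-2\ell(i_j),i_j)$ cover the negative integers and carry words from $\BBB$. This contradicts the choice of $x$.
\end{proof}

A \emph{family of bridges} for $t$ is a collection of finite legal words, called bridges, with the following properties.
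\begin{enumerate}[label=\upshape(B\arabic*)]
\item\label{B1} The number of subwords of bridges of length $n$ is $e^{o(n)}$.
\item\label{B2} There is $K_0$ such that in each bridge, $t_{[1,K_0]}$ occurs only as a prefix, and its reversal occurs only as a suffix.
\item\label{B3} For every $K$, the lengths of the bridges that begin with $t_{[1,K]}$ and end with its reversal form an aperiodic set.
\end{enumerate}

\begin{proposition}\label{prop:bridges}
If some attracting word has a family of bridges, then \ref{C} holds.
\end{proposition}

\begin{proof}
Let $\BBB$ consist of the words $(x,y)_{[-r,r)}$ of $X^2$ for which there is a forbidden word $awb$ of length less than $8r$, where $a$ is a suffix of $x_{<0}$, $b$ is a prefix of $y_{\geq0}$, $w$ is a subword of a bridge, and $\max(|a|,|b|)=r$. By \ref{B1}, there are $e^{o(r)}$ choices for $|a|$, $|b|$, $w$ and the period. The period is at most $|awb|/2$. So if $|a|=r$, the first $\lfloor r/2\rfloor$ letters of $a$ are determined by the rest of $awb$, and symmetrically if $|b|=r$. Therefore $\#\BBB_{2r}\leq e^{7hr/2+o(r)}$, which gives $h(\BBB)<2h$.

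Let $\mu,\nu$ be ergodic MMEs. Apply Lemma \ref{lem:attract} to $\mu$ and to the reversal of $\nu$, and Lemma \ref{lem:rare} to $\mu\times\nu$. We find that with positive probability, $x_{<0}t$ and $\tilde t\,y_{\geq0}$ are legal and $(x,y)_{[-r,r)}\in\BBB$ for only finitely many $r$. Fix such a pair, and take $K\geq4K_0$ with $K/8$ larger than all these $r$. By \ref{B3}, it suffices to show that $x_{<0}Wy_{\geq0}$ is legal for every bridge $W$ that begins with $t_{[1,K]}$ and ends with its reversal.

Suppose it contains a forbidden word of length $n$ and period $\ell\leq n/2$. Write this word as $awb$, with the three parts taken from $x_{<0}$, $W$ and $y_{\geq0}$. Since $W$ is legal, we may assume by symmetry that $a$ is nonempty. Then $w$ is a prefix of $W$, and $n>K$ because $x_{<0}t$ is legal. The choice of $K$ forces $|a|,|b|\leq n/8$, so $|w|\geq\ell+n/4$. Thus $t_{[1,K_0]}$ occurs in $W$ a second time, shifted by $\ell$. This contradicts \ref{B2}.
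\end{proof}

\subsection{Constructions for exponents at least two}\label{sec:construct}

In cases (a) and (b) we have $h>0$ by \cite{Bra83,KS04}, so it remains to construct attracting words and bridges.

Let $\theta$ be the morphism $0\mapsto01$, $1\mapsto10$. Let $\mm=\mm_0\mm_1\cdots=01101001\cdots$ be its fixed point, the Thue--Morse word, and define $\vv=210201210120\cdots$ by $\vv_n=1+\mm_{n+1}-\mm_n$. We use the following classical facts \cite{Lot83,AS03}. The word $\mm$ is overlap-free (that is, $2^+$-free), $\theta$ preserves overlap-freeness, and $\vv$ is square-free and contains neither $010$ nor $212$. Both $\mm$ and $\vv$ are uniformly recurrent, have $O(n)$ subwords of length $n$, and contain the reversal of each of their subwords. Every bridge below is a concatenation of boundedly many letters and subwords of $\mm$ or $\vv$, so \ref{B1} will always hold.

A \emph{mark} is an occurrence of $00$ or $11$ when we work with $\mm$, and an occurrence of $1$ when we work with $\vv$. In $\vv$, and in any image under $\theta$, the distance between two marks is even. Let $\ww\in\{\mm,\vv\}$. A \emph{slip} for $\ww$ is a bi-infinite word $\zeta^-s\,\zeta^+$, with $s$ finite, such that all subwords of $\zeta^-$ and of $\zeta^+$ occur in $\ww$, and the marks of $\zeta^-$ are at odd distance from those of $\zeta^+$.

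\begin{lemma}\label{lem:slip}
Let $u$ be a subword of $\ww$ containing a mark. In any slip for $\ww$, the lengths of the subwords that begin with $u$ and end with $\tilde u$ form an aperiodic set.
\end{lemma}

\begin{proof}
Any two subwords of $\mm$ occur in $\theta^j(0)$ for large $j$, and $\mm$ contains both $\theta^j(00)$ and $\theta^j(010)$. Hence, for either choice of $\ww$, there are two subwords of $\ww$ running from $u$ to $\tilde u$ whose lengths differ by $2^j$. Both occur in the slip by uniform recurrence. A subword running from a copy of $u$ in $\zeta^-$ to a copy of $\tilde u$ in $\zeta^+$ has length of the opposite parity.
\end{proof}

\subsubsection{A spare letter}\label{sec:spare}
Take $\ww=\mm$ if $d=3$ and $\beta\geq2^+$, and $\ww=\vv$ if $d\geq4$ and $\beta\geq2$. Let $a$ be the first letter of $\ww$, and let $\star\in A$ be a letter not occurring in $\ww$. Every position of a forbidden word lies in a square, so $t=\star\,\ww$ is legal. Its first letter does not recur, so it is attracting by Remark \ref{rmk:attract}.

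As bridges take the words $\star\,u\star\tilde v\,\star$, where $u$ and $v$ are nonempty prefixes of $\ww$ that do not end in $a$. In such a word, $\star\,a$ occurs only as a prefix and $a\,\star$ only as a suffix, which gives \ref{B2}. A square containing $\star$ would contain it exactly twice. It would then be a prefix or suffix of the bridge, and would repeat $\star\,a$ or $a\,\star$. So the bridges are legal. Finally, $\ww$ has infinitely many pairs of adjacent letters that both differ from $a$. Thus the set in \ref{B3} contains two consecutive integers.

\subsubsection{Ternary square-free words}
Let $d=3$ and $\beta=2$, and put $P=2012102012$. In a left-infinite square-free word,
\begin{equation}\label{eqn:forced}
212,\quad 12012,\quad P\qquad\text{are always preceded by}\qquad 0,\quad 02,\quad 021,
\end{equation}
respectively. The first two claims hold because $1212$ and $012012$ are squares. The words $20P$ and $10P$ begin with the squares $(20)^2$ and $(102012)^2$, so $P$ is preceded by $1$, and the third claim follows from the second. Since $\vv$ is recurrent and avoids $212$, it avoids $12012$ and $P$ as well.

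\emph{The attracting word.} Put $t'=\vv_{38}\vv_{39}\cdots$ and
\[
t=0212\,t'=0212\,012102012021\cdots.
\]
The words $0212$, $212$, $12012$ and $P$ start at the first four positions of $t$, and each occurs in $t$ only once. A square in $t$ must start at one of these positions, so its period is less than the length of the corresponding word. The displayed prefix rules this out. Hence $t$ is legal.

Now let $z,u,\ell$ be as in Definition \ref{def:attract}, with $|u|>\ell$. Write $u=bu'$ with $|u'|=\ell$, so that $zu$ ends in $u'u'$. The word $b$ is also a suffix of $u$, and $0212$ does not recur, so $b$ is $0$, $02$ or $021$. The second occurrences of these words in $t$ end at positions $5$, $10$ and $16$. Thus $u'$ begins with $212$, $12012$ or $P$, respectively. The first copy of $u'$ lies in the legal part of $zu$, so it is preceded by $b$, by \eqref{eqn:forced}. This shows that $t$ is attracting.

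\emph{A square-free slip.} The words $0201$ and $1202$ occur in $\vv$, so there is a slip
\[
\zeta=\zeta^-\,02\,\zeta^+=\cdots0201\;02\;1202\cdots.
\]
It contains $010$ and $212$ once each, side by side. A subword containing neither lies in $\zeta^-$, in $\zeta^+$, or in $1021$, and is not a square. A square containing one of them must have its midpoint strictly inside that occurrence, so it cannot contain both.

Suppose a square contains $010$. Its second half is then either a prefix of $1021$ ending in $0$, or a prefix of $021$ ending in $1$. So it is $10$ or $021$, whereas the first half is $20$ or $201$, respectively. The case of $212$ is symmetric, by reversing and interchanging $0$ and $2$. Hence $\zeta$ is square-free. By \eqref{eqn:forced} and its mirror image, an occurrence of $P$ or $\tilde P$ in $\zeta$ would produce $212012$ or $210212$. Neither matches the only occurrence of $212$, so $\zeta$ avoids $P$ and $\tilde P$.

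\emph{The bridges.} Take all words $W=0212\,v\,2120$, where $v$ is a subword of $\zeta$ that begins with the first $30$ letters of $t'$ and ends with their reversal. Lemma \ref{lem:slip} gives \ref{B3}. Since $W$ ends in $102120$ and $P$ ends in $012$, no occurrence of $P$ meets the last four letters. So $P$ occurs in $W$ only at positions $4$ through $13$. The same reasoning applies to $\tilde P$, and \ref{B2} follows.

A square in $W$ is not contained in $v$, so by symmetry we may assume that it starts in the first four letters. Its first half cannot contain $P$, so its period is at most $12$. It then lies in a prefix of $t$, which is impossible. Thus the bridges are legal.

\subsubsection{Binary words}
Let $d=2$ and $\beta\geq(7/3)^+$. A bar denotes the interchange of $0$ and $1$, which preserves the set of subwords of $\mm$. We use the fact that $001001\overline{\mm}$ is overlap-free \cite{ACS98}.

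\emph{A $(7/3)^+$-free slip.} Put $t'=\theta(01001\overline{\mm})$. This is a suffix of $\theta^4(0\overline{\mm})$, and each prefix of $0\overline{\mm}$ occurs in some $\theta^{2j}(01)$. So all subwords of $t'$ occur in $\mm$. Define
\[
\zeta=\cdots010110011\,\underline{0}\,1100101101001\cdots,
\]
with position $0$ underlined, as follows. We set $\zeta_{\geq0}=t'$, and we let $\zeta_{\leq1}$ be a left-infinite word ending in $\mm_{[18,28]}=01011001101$, all of whose subwords occur in $\mm$. The marks at positions $-2$ and $1$ show that $\zeta=\zeta_{<0}\zeta_{\geq0}$ is a slip.

Both $\zeta_{\leq1}$ and $\zeta_{\geq-1}$ are overlap-free and have their marks at even distances, the latter because it is a suffix of $\theta(001001\overline{\mm})$. It follows that $\zeta$ avoids $00100$, and contains $11011$ only on $[-2,2]$.

Suppose $\zeta_{[-a,b]}$ has period $\ell$ and length greater than $7\ell/3$. Then it contains this occurrence of $11011$, so $\ell\geq3$. Since $11011$ is not repeated, $a,b\leq\ell+1$. The inequality $a+b+1>7\ell/3$ now gives $\ell\leq8$, $\min(a,b)\geq\ell$ and $\max(a,b)=\ell+1$. In particular $\zeta_{-\ell}=\zeta_0=\zeta_\ell$, which leaves only $\ell=3$ and $\ell=4$. The first is excluded by $\zeta_{4}\neq\zeta_{1}$ and $\zeta_{-4}\neq\zeta_{-1}$, and the second by $\zeta_{-1}\neq\zeta_3$. Hence $\zeta$ is $(7/3)^+$-free.

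\emph{The attracting word.} Put
\[
t=\zeta_{\geq-4}=0011\,t'=001101100101101001\cdots.
\]
We have $e_\ell>4\ell/3$. By Remark \ref{rmk:attract}, it suffices to check that the prefix of $t$ of length $\lfloor\ell/3\rfloor+2$ never recurs with shift $\ell$. For $\ell\geq15$, this prefix contains $11011$. For $\ell\leq14$, the prefix $00$ recurs only with shift $7$, where we find $0010$ instead of $0011$. So $t$ is attracting.

\emph{The bridges.} Take all words $W=0011\,v\,1100$, where $v$ is a subword of the slip $\bar\zeta$ that begins with the first $110$ letters of $t'$ and ends with their reversal. Lemma \ref{lem:slip} gives \ref{B3}. Since $\bar\zeta$ avoids $11011$, this word occurs in $W$ exactly twice, two letters from each end. This gives \ref{B2} with $K_0=10$.

Suppose $W$ has a subword $f$ with period $\ell$ and length $\lfloor7\ell/3\rfloor+1$. It is not contained in $v$, and we treat the case where it starts in the first four letters; the other end is symmetric. Since $f$ does not lie in a prefix of $t$, we have $\ell\geq45$. Positions $4$ through $11$ of $W$ carry the word $10110010$. Its translates by $\ell$ and $2\ell$ lie in both $f$ and $v$. But $10110010$ does not occur in $\mm$, since it could only arise from $\theta(00100)$. So each of its occurrences in $\bar\zeta$ covers position $0$, and two of them cannot be $\ell$ apart. Thus the bridges are legal.

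By Proposition \ref{prop:bridges}, this proves Theorem \ref{thm:connect} in cases (a) and (b).

\subsection{Exponents below two}\label{sec:small}

Assume (c), and put $k=1/(\beta-1)>1$. Given $x,y\in X$ and a large $L$, we place $x_{<0}$ to the left of $[0,L)$ and $y_{\geq0}$ to its right, and fill this interval from both ends.

A \emph{filling of type $(n,m)$} assigns letters to the first $n$ and last $m$ positions of $[0,L)$. A \emph{violation of period $\ell$} is a pair of intervals $I$ and $I+\ell$ of length $e_\ell$ that contain no empty position and carry the same word. These intervals may include letters of $x$ and $y$, and they are disjoint since $e_\ell\leq\ell$. A complete filling without violations shows that $L\in D(x,y)$.

Put $n^*=\lfloor L/2\rfloor$ and $m^*=L-1-n^*$. Let $k_0\leq k$ be the number of $\ell$ with $e_\ell=1$. A violation with $e_\ell=1$ is a pair of equal letters at distance at most $k_0$. The next lemma deals with these short violations.

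\begin{lemma}\label{lem:rule}
There are $\lambda\in(1,e^h)$ and $c$ with
\begin{equation}\label{eqn:c}
c>\lambda+2\sum_{\ell:\,e_\ell\geq2}\lambda^{1-e_\ell}
\qquad\text{and}\qquad
c>2\sum_{\ell:\,e_\ell\geq2}e_\ell\lambda^{1-e_\ell},
\end{equation}
and, for all large $L$ and all $x,y$, a class of \emph{admissible} fillings, such that the following hold.
\begin{enumerate}[label=\upshape(\roman*)]
\item Admissible fillings have no violations. Conversely, a filling without violations is admissible if $n,m\leq2L/5$.
\item Erasing letters so as to decrease $n$ or $m$ preserves admissibility.
\item Consider an admissible filling with $n\leq n^*$ and $m\leq m^*$, and its leftmost or rightmost empty position. At least $c$ letters, when written there, give either an admissible filling or a violation with $e_\ell\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
At most $kj$ values of $\ell$ have $e_\ell\leq j$. For $\lambda\geq2$, summation by parts therefore gives
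\begin{equation}\label{eqn:sums}
\sum_{\ell\geq1}\lambda^{1-e_\ell}\leq\frac{k\lambda}{\lambda-1},
\qquad
\sum_{\ell\geq1}e_\ell\lambda^{1-e_\ell}\leq\frac{k\lambda^2}{(\lambda-1)^2}.
\end{equation}
By \cite[Theorem 10]{BR25}, if $\kappa>1$ and $\kappa+\sum_{\ell\geq1}\kappa^{1-\lceil\ell/k\rceil}\leq d$, then $h\geq\log\kappa$. Taking $\kappa$ slightly larger than $\lambda$, we see that $\lambda<e^h$ provided
\begin{equation}\label{eqn:BR}
\lambda+k\lambda/(\lambda-1)<d.
\end{equation}

\emph{Suppose $k<(\sqrt d-1)^2/2$.} Call every filling without violations admissible, and put $c=d-2k_0$ and $\lambda=1+\sqrt{2k}$. Then (i)--(iii) are clear. Since
\[
\lambda+\frac{2k\lambda}{\lambda-1}=\frac{2k\lambda^2}{(\lambda-1)^2}=\lambda^2<d,
\]
we obtain \eqref{eqn:BR}, and \eqref{eqn:sums} gives \eqref{eqn:c}.

\emph{Suppose $k<d-8d^{3/4}$.} Then $d>8^4$. Put
\[
\lambda=2\sqrt d,\qquad c=\lfloor5\sqrt d\rfloor,\qquad b=\lceil2d^{3/4}\rceil,\qquad q=\lceil k/b\rceil.
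\]
The left side of \eqref{eqn:BR} is at most $k+3\sqrt d<d$. Each value of $e_\ell$ is taken at most $k+1\leq d$ times, so
\[
2\sum_{\ell:\,e_\ell\geq2}e_\ell\lambda^{1-e_\ell}\leq 2d\,\frac{2\lambda-1}{(\lambda-1)^2}\leq2.1\sqrt d,
\]
which gives \eqref{eqn:c}. We also have
\begin{equation}\label{eqn:room}
(q+1)(b+c)\leq k+dc/b+2b+2c\leq k+7.75\,d^{3/4}+2<d.
\end{equation}

Divide $\ZZ$ into \emph{blocks} of length $b$, and group these into \emph{rounds} of $q+1$ consecutive blocks, with $n^*$ in round $0$. A \emph{palette} is a list of $q+1$ disjoint subsets of $A$ of size $b+c$, one for each block of a round. Two palettes are \emph{adjacent} if they are equal, or if one comes from the other by replacing a single letter with an unused letter. By \eqref{eqn:room} there is always an unused letter, so any two palettes are joined by a path of adjacent ones. Fix a standard palette, and fix a path to it from every palette, all of the same length $T\geq1$.

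Give the standard palette to rounds $-1$, $0$ and $1$. When round $-T-1$ has been filled without violations, its last $k_0$ letters are distinct. Assign to that round a palette, depending only on these letters, in which each of them belongs to the set of its own block. The fixed path from this palette assigns palettes to rounds $-T,\dots,-1$. Do the same on the right, starting from the first $k_0$ letters of round $T+1$. Call a filling admissible if it has no violations and every letter written in rounds $-T,\dots,T$ belongs to the set of its block. Then (i) and (ii) hold for large $L$.

For (iii), a position outside rounds $-T,\dots,T$ has at most $k_0$ filled positions within distance $k_0$, and $d-k_0\geq c$. Now consider a position inside these rounds. Two different blocks within distance $k_0$ occupy different places in the same round or in consecutive rounds. Their sets are disjoint, because consecutive palettes are adjacent. So among the $b+c$ letters allowed at this position, only those already used in its own block can create a violation with $e_\ell=1$. There are fewer than $b$ of these.
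\end{proof}

\begin{proposition}\label{prop:fill}
For any ergodic MMEs $\mu,\nu$ and all large $L$, we have $L\in D(x,y)$ with $(\mu\times\nu)$-probability at least $0.6$.
\end{proposition}

\begin{proof}
\emph{Step 1: long violations.} Let $G_N$ be the set of pairs $(x,y)$ such that for every $\ell\geq N$, no word of length $\lceil e_\ell/4\rceil$ has two occurrences in $x_{[-2\ell,0)}$ and $y_{[0,2\ell)}$ taken together. This condition fails for at most $e^{(8\ell-e_\ell/4)h+o(\ell)}$ words $(x,y)_{[-2\ell,2\ell)}$. By Lemma \ref{lem:rare}, we can fix $N$ with $(\mu\times\nu)(G_N)>0.9$. Pairs in $G_N$ have two properties.
\begin{itemize}
\item If $x_{<0}$ and $y_{\geq0}$ are separated by an empty gap of length at least $N$, there are no violations. Indeed, the two intervals would lie on opposite sides of the gap, so the period would exceed $N$.
\item If $L\geq N$, then in any filling, a violation that meets $[0,L)$ has $e_\ell<8L$. Otherwise, discard the pairs of corresponding positions in which either position lies in $[0,L)$. At most three runs remain, and one has length at least $(e_\ell-2L)/3\geq e_\ell/4$. This contradicts the definition of $G_N$.
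\end{itemize}

\emph{Step 2: many partial fillings.} Let $F(n,m)$ be the number of admissible fillings of type $(n,m)$. Put $\Delta=h-\log\lambda>0$ and $n_0=\lfloor2L/5\rfloor$. Consider the event that $(\sigma^{n_0}x,\sigma^{-n_0}y)\in G_N$ and that both conditional probabilities
\[
\mu(x_{[0,n_0)}\mid x_{<0})\qquad\text{and}\qquad\nu(y_{[-n_0,0)}\mid y_{\geq0})
\]
are at most $e^{-n_0(h-\Delta/20)}$. By the ergodic theorem applied to the information function, this event has probability at least $0.85$ for large $L$. On this event, $x_{[0,n_0)}$ and $y_{[-n_0,0)}$ form an admissible filling, by Step 1 and (i). By Markov's inequality, the conditional probability of the event given $(x_{<0},y_{\geq0})$ is at least $\frac12$ on a set of measure at least $0.7$. So with probability at least $0.6$,
\begin{equation}\label{eqn:many}
(x,y)\in G_N\qquad\text{and}\qquad F(n_0,n_0)\geq\tfrac12e^{2n_0(h-\Delta/20)}.
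\end{equation}

\emph{Step 3: closing the gap.} Assume \eqref{eqn:many}, and let $(n,m)$ maximize $F(n,m)\lambda^{-n-m}$ over $0\leq n\leq n^*$ and $0\leq m\leq m^*$. We have $F(n,m)\leq\#\WWW_n\#\WWW_m$, so comparison with $(n_0,n_0)$ gives $(n+m)\Delta\geq1.9\,n_0\Delta-o(L)$. Hence $n+m\geq3L/4$ for large $L$, and so $n,m\geq L/4$.

Write a letter at position $n$ in each admissible filling of type $(n,m)$. By (iii), we get at least $cF(n,m)$ fillings that are either admissible or have a violation with $e_\ell\geq2$. One interval $I$ of such a violation contains $n$, and the other is $I\pm\ell$. Fix $I$, $\ell$ and the sign, and put $j=|I\cap[0,L)|$. The letters on $I$ are determined by those outside $I$. Erasing $I\cap[0,L)$ leaves an admissible filling of some type $(n',m')$ with $n'\leq n$, $m'\leq m$ and $n'+m'=n+m+1-j$. By maximality, at most $\lambda^{1-j}F(n,m)$ of our fillings have this violation.

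If $I\not\subset[0,L)$, then $j\geq L/4$, and Step 1 leaves $O(L^2)$ choices for $I$, $\ell$ and the sign. These violations account for $o(1)F(n,m)$ fillings, uniformly in $x$ and $y$. For all other violations, $j=e_\ell$.

If $n<n^*$, then position $n+1$ is empty, so $I$ must end at $n$. By \eqref{eqn:c},
\[
F(n+1,m)\geq\Big(c-2\sum_{\ell:\,e_\ell\geq2}\lambda^{1-e_\ell}-o(1)\Big)F(n,m)>\lambda F(n,m),
\]
contradicting maximality. Thus $n=n^*$, and in the same way $m=m^*$. There are now at most $e_\ell$ choices of $I$ for each $\ell$, and \eqref{eqn:c} gives
\[
F(n^*+1,m^*)\geq\Big(c-2\sum_{\ell:\,e_\ell\geq2}e_\ell\lambda^{1-e_\ell}-o(1)\Big)F(n^*,m^*)>0.
\]
So there is a complete filling without violations.
\end{proof}

Lemma \ref{lem:rule} gives $h>0$. By Proposition \ref{prop:fill}, for large $L$ the set $D(x,y)$ contains both $L$ and $L+1$ with probability at least $0.2$. This proves \ref{C} in case (c), and completes the proof of Theorem \ref{thm:connect}.

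\section{Proof of the general results}\label{sec:general}

\subsection{Structure of the proof}

From now on, $X=\Xdb$ is any power-free shift with $h>0$. A \emph{link} from $x$ to $y$ is a point $z\in X$ such that $z_{-i}=x_{-i}$ and $z_i=y_i$ for all large $i$. The main step says that if typical points can be linked in a cycle, then the links are typical too.

\begin{proposition}\label{prop:exchange}
Let $\mu_1,\dots,\mu_r$ be ergodic MMEs, not necessarily distinct, where $r\geq2$ and indices are taken modulo $r$. Let $Z\subset X$ be a Borel set that is null for every $\mu_j$. Then for $(\mu_1\times\dots\times\mu_r)$-almost every $(x^1,\dots,x^r)$, there is no family of links $z^j$ from $x^j$ to $x^{j+1}$, $1\leq j\leq r$, with $z^1\in Z$.
\end{proposition}

The second step provides links between measures that are close to each other.

\begin{proposition}\label{prop:local}
There is $M$ with the following property. If $\mu,\nu$ are ergodic MMEs and $\sum_{w\in A^M}\min(\mu[w],\nu[w])\geq\frac12$, then with positive $(\mu\times\nu)$-probability, both $x_{<0}y_{\geq0}$ and $y_{<0}x_{\geq0}$ are legal.
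\end{proposition}

We combine these with a theorem of Berbee; see also \cite[\S4]{Bra05}. Let $\mu^-$ and $\mu^+$ be the laws of $x_{<0}$ and $x_{\geq0}$ under $\mu$. The hypothesis below says that the first absolute regularity coefficient is less than $1$.

\begin{theorem}[Berbee \cite{Ber86}]\label{thm:Berbee}
Let $\mu$ be an ergodic invariant measure on $A^\ZZ$ that is not singular with respect to $\mu^-\times\mu^+$. Then there are $p\geq1$ and a partition of $A^\ZZ$, modulo $\mu$, into $p$ sets that are cyclically permuted by $\sigma$, such that conditionally on each set, the process $(x_{[jp,(j+1)p)})_{j\in\ZZ}$ is stationary and weak Bernoulli.
\end{theorem}

\subsection{Exchanging futures}

We prove Proposition \ref{prop:exchange} by contradiction. There are countably many ways to choose the transition words of the links and their location. So, after shifting $Z$, we may assume that there are $L\geq1$, words $u^1,\dots,u^r\in A^L$, and a set $E\subset X^r$ of positive measure such that every $\xx=(x^1,\dots,x^r)\in E$ satisfies
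\[
z^j(\xx):=x^j_{<0}\,u^j\,x^{j+1}_{\geq L}\in X\ \text{ for all }j,\qquad z^1(\xx)\in Z.
\]
Choose an ergodic component $\omega$ of the product measure with $\omega(E)>0$, entropy $rh$, and marginals $\mu_1,\dots,\mu_r$.

Call $S\subset\ZZ$ \emph{$R$-separated} if its elements are at least $R$ apart. For a finite $R$-separated set $S$ with $R>L$, define an array $\Phi_S(\xx)\in(A^\ZZ)^r$ as follows. Reading from left to right, row $j$ starts by copying $x^j$. When a row that is copying $x^i$ reaches some $s\in S$, it writes $u^i$ on the \emph{patch} $[s,s+L)$, and then goes on to copy $x^{i+1}$. Outside the patches, each column of $\Phi_S(\xx)$ is a cyclic permutation of the same column of $\xx$, and the permutation is determined by $S$.

\emph{Step 1: a forbidden word in $\Phi_S(\xx)$ forces a rare word in $\xx$.} Let $\BBB$ consist of the words $\xx_I$, with $\xx\in X^r$, such that some row of $\Phi_S(\xx)_I$ is a forbidden word for some $R$-separated $S$. We claim that $h(\BBB)<rh$ if $R$ is large.

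Fix $\eps>0$ with $(h+\eps)(r-1+1/\beta)<rh$, and $C\geq1$ with $\#\WWW_i\leq Ce^{(h+\eps)i}$ for all $i$. Let $|I|=n$. At most $n/R+2$ patches meet $I$. We can recover $\xx_I$ from the following data.
\begin{itemize}
\item The positions of these patches relative to $I$, the letters of $\xx$ that they overwrite, the cyclic permutation in force at the start of $I$, the forbidden row, and its period. There are $\exp(O(n\log R/R)+o(n))$ possibilities, with the implied constant independent of $R$.
\item The other $r-1$ rows, and one period of the forbidden row, which has length at most $n/\beta$. Outside the patches, each of these consists of at most $n/R+3$ legal words. This gives at most $C^{r(n/R+3)}e^{(h+\eps)(r-1+1/\beta)n}$ possibilities.
\end{itemize}
The claim follows, and we fix such an $R$.

\emph{Step 2: many exchanges can be made at once.} By Lemma \ref{lem:rare}, there are $N$ and a compact set $G\subset E$ with $g:=\omega(G)>0$, such that $\xx_I\notin\BBB$ whenever $\xx\in G$, $I$ meets $[0,L)$, and $|I|\geq N$. Let $R'\geq\max(R,N+L)$. We claim that
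\begin{equation}\label{eqn:legal}
\Phi_S(\xx)\in X^r\quad\text{if $S$ is $R'$-separated and $\sigma^s\xx\in G$ for all $s\in S$.}
\end{equation}
Suppose some row carries a forbidden word on $I$. If $I$ meets at most one patch, this word occurs in some $x^j$ or in some $z^j(\sigma^s\xx)$ with $s\in S$, and all of these are legal. If $I$ meets two patches, then $|I|\geq N$ and $\xx_I\in\BBB$, contrary to the choice of $G$.

\emph{Step 3: the exchanges produce too many words.} Put $\eta=g/(16d^{rL})$. The set $z^1(G)$ is compact and is null for every $\mu_j$. So for some $m$, the collection $\UUU=\{z^1(\xx)_{[-m,m]}:\xx\in G\}$ satisfies $\sum_j\sum_{w\in\UUU}\mu_j[w]<\eta$. Increase $R'$ so that $R'>2m+L$. Put
\[
\delta=\min\{g/(8R'),\ \eta/R'\},\qquad K=\lfloor\delta n\rfloor.
\]
By the ergodic and Shannon--McMillan--Breiman theorems, there is a set $E_n\subset X^r$ of $e^{rhn-o(n)}$ points, with distinct restrictions to $[0,n)$, such that each $\xx\in E_n$ has two properties:
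\begin{itemize}
\item $\sigma^s\xx\in G$ for at least $gn/2$ values $s\in[R',n-R')$;
\item the rows of $\xx_{[0,n)}$ contain at most $\eta n$ occurrences of words from $\UUU$ in total.
\end{itemize}
For each $\xx\in E_n$, choose an $R'$-separated set $S$ consisting of $K$ of these values $s$. Each chosen value excludes fewer than $2R'$ values, so there are at least $(gn/4)^K/K!$ such sets. By \eqref{eqn:legal}, the output $\Phi_S(\xx)_{[0,n)}$ lies in $(\WWW_n)^r$.

We bound the number of pairs $(\xx,S)$ with a given output. Call a position a \emph{candidate} if some row of the output has a word from $\UUU$ centered there. Every $s\in S$ is a candidate, because $[s-m,s+m]$ meets only one patch. A window that meets no patch carries the same $r$ words as in $\xx$. Hence there are at most $\eta n+(2m+L)K\leq2\eta n$ candidates, and at most $(2\eta n)^K/K!$ possibilities for $S$. The output and $S$ determine $\xx_{[0,n)}$ up to $d^{rLK}$ choices of overwritten letters. Therefore
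\[
(\#\WWW_n)^r\geq\#E_n\Big(\frac{g}{8\eta d^{rL}}\Big)^K=e^{rhn-o(n)}\,2^{\lfloor\delta n\rfloor}.
\]
This contradicts \eqref{eqn:growth} and proves Proposition \ref{prop:exchange}.

\subsection{Gluing along a common word}

We prove Proposition \ref{prop:local}. Fix $\eps>0$ with $h/\beta<h-3\eps$. All lower bounds on $M$ below are independent of $\mu$ and $\nu$.

For $w\in A^M$, place $[w]$ on the coordinates $[0,M)$ and put $m(w)=\min(\mu[w],\nu[w])$. Define
\[
\rho=\sum_w m(w)\ \mu(\,\cdot\mid[w])\times\nu(\,\cdot\mid[w]),
\]
summing over those $w$ with $m(w)\geq e^{-(h+\eps)M}$. Then $\rho\ll\mu\times\nu$, and the marginals of $\rho$ are bounded above by $\mu$ and $\nu$. For large $M$, its total mass is at least $\frac12-\#\WWW_Me^{-(h+\eps)M}\geq\frac25$.

Call $(x,y)$ \emph{good} if $\mu[x_I]$ and $\nu[y_I]$ are at most $e^{-(h-\eps)|I|}$ for every interval $I\supset[0,M)$. A probability measure gives mass greater than $e^{-(h-\eps)n}$ to at most $e^{(h-\eps)n}$ words of length $n$. So Lemma \ref{lem:rare}, with $\gamma=\eps$ and $\delta=\frac1{10}$, shows that the good pairs have $\rho$-measure at least $\frac15$ when $M$ is large.

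Suppose that $x_{[0,M)}=y_{[0,M)}=w$. Any forbidden subword of $x_{<0}y_{\geq0}$ then has the form $awb$, where $a$ is a suffix of $x_{<0}$ and $b$ is a prefix of $y_{\geq M}$. Put $n=|awb|>M$. The good pairs that produce a given triple $(a,w,b)$, if there are any, have $\rho$-measure at most
\[
m(w)\frac{\mu[aw]\,\nu[wb]}{\mu[w]\,\nu[w]}\leq\frac{e^{-(h-\eps)(n+M)}}{m(w)}\leq e^{-(h-3\eps)n}.
\]
For given $n$, the triple is determined by $|a|$, the period $\ell\leq n/\beta$, and the first $\ell$ letters. These letters form at most two legal words, so there are at most $e^{hn/\beta+o(n)}$ triples, uniformly in $M$. Summing over $n>M$, we see that for large $M$, the good pairs with $x_{<0}y_{\geq0}$ illegal have $\rho$-measure less than $\frac1{20}$. The same bound holds for $y_{<0}x_{\geq0}$, and Proposition \ref{prop:local} follows.

\subsection{Finiteness and the Bernoulli property}\label{sec:finite}

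We prove Theorem \ref{thm:finite}. Let $\mu\neq\nu$ be ergodic MMEs. Let $Z$ be the set of points whose backward orbit is generic for $\mu$ and whose forward orbit is generic for $\nu$. This set is null for both measures, and it contains every link from a $\mu$-typical point to a $\nu$-typical point. By Proposition \ref{prop:exchange} with $r=2$, the conclusion of Proposition \ref{prop:local} must fail for $\mu$ and $\nu$. So their marginals on $A^M$ are more than $\frac12$ apart in total variation. The set of probability vectors on $A^M$ is compact, so there are finitely many ergodic MMEs.

Next, suppose that an ergodic MME $\mu$ is singular with respect to $\mu^-\times\mu^+$. Then there is a $\mu$-null Borel set $Z\subset A^\ZZ$ that contains $x_{<0}y_{\geq0}$ for $(\mu\times\mu)$-almost every $(x,y)$. By Proposition \ref{prop:local} with $\nu=\mu$, with positive probability this point is a link from $x$ to $y$, while $y_{<0}x_{\geq0}$ is a link from $y$ to $x$. This contradicts Proposition \ref{prop:exchange}.

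So Theorem \ref{thm:Berbee} applies to $\mu$. We call the resulting $p$ the \emph{period} of $\mu$, and the $p$ conditional measures its \emph{phases}. Let $B$ be a Bernoulli shift of entropy $h$. By \cite{FO70}, the map $\sigma^p$ with any phase is isomorphic to the $p$th iterate of $B$. Hence $(X,\sigma,\mu)$ is a tower of constant height $p$ over that iterate. So is the product of $B$ with a cyclic permutation of $p$ points, and Theorem \ref{thm:finite} is proved.

\subsection{Uniqueness}\label{sec:unique}

We prove Theorem \ref{thm:general}. Let $\VVV$ be the finite set of all phases of all ergodic MMEs, and let $q$ be a common multiple of the periods. Each phase is mixing for $\sigma^q$, and $\sigma_*$ permutes $\VVV$.

For $\alpha,\alpha'\in\VVV$, write $\alpha\to\alpha'$ if there is a link from $x$ to $y$ with positive $(\alpha\times\alpha')$-probability. The set of linked pairs is Borel and invariant under $\sigma\times\sigma$. It follows that $\alpha\to\alpha'$ implies $\sigma_*\alpha\to\sigma_*\alpha'$. It also follows that the probability is then $1$, since $\alpha\times\alpha'$ is ergodic for $\sigma^q\times\sigma^q$.

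\begin{lemma}\label{lem:cycle}
If $\alpha_1\to\alpha_2\to\dots\to\alpha_r\to\alpha_1$, then all the $\alpha_j$ are equal.
\end{lemma}

\begin{proof}
Otherwise we may assume $\alpha_1\neq\alpha_2$. Let $Z$ be the set of points that, under $\sigma^q$, are backward generic for $\alpha_1$ and forward generic for $\alpha_2$. It is null for every phase, and hence for every MME. Almost every tuple for $\alpha_1\times\dots\times\alpha_r$ can be linked in a cycle, and its first link lies in $Z$. This product is absolutely continuous with respect to a product of ergodic MMEs, so Proposition \ref{prop:exchange} is contradicted.
\end{proof}

Now assume \ref{C}. If $L\in D(x,y)$, then there is a link from $x$ to $\sigma^{-L}y$. So for any ergodic MMEs $\mu$ and $\nu$, some phase of $\mu$ has an arrow to a phase of $\nu$. Applying $\sigma_*$, we see that every phase of $\mu$ has such an arrow. The same holds with $\mu$ and $\nu$ interchanged. Following these arrows in the finite set $\VVV$ produces a cycle containing phases of both measures. Lemma \ref{lem:cycle} gives $\mu=\nu$, so the MME is unique.

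Finally, suppose its period $p$ is at least $2$. By \ref{C}, there are phases $\alpha,\alpha'$ and integers $L\not\equiv L'\pmod p$ such that $L,L'\in D(x,y)$ with positive $(\alpha\times\alpha')$-probability. Then $\alpha$ has arrows to the two distinct phases $\sigma_*^{-L}\alpha'$ and $\sigma_*^{-L'}\alpha'$. One of them has the form $\sigma_*^j\alpha\neq\alpha$, and
\[
\alpha\to\sigma_*^j\alpha\to\sigma_*^{2j}\alpha\to\dots\to\sigma_*^{pj}\alpha=\alpha
\]
contradicts Lemma \ref{lem:cycle}. Thus $p=1$, and the MME is weak Bernoulli. This proves Theorem \ref{thm:general}, and with Theorem \ref{thm:connect} it proves Theorem \ref{thm:main}.

\end{document}
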